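\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}
\def\cP{{\cal P}}
\def\cC{{\cal C}}
\def\tr{\mathop{\rm tr}}
\begin{document}

\begin{center}{\Large\bf Kowalevski top as an open spin chain:\\[2mm]
quantum Lax operator and separation of variables}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm
\begin{center}{\bf Abstract}\end{center}

\noindent
We construct a $2\times2$ Lax operator for the quantum Kowalevski top on o(4), e(3) and o(3,1), with a normally ordered Hamiltonian and arbitrary Casimirs. It is built from solutions of the undeformed reflection equation and it separates the variables. Its classical limit has the same spectral curve as Kuznetsov's Lax matrix, but gives a separation different from Kowalevski's. In every finite-dimensional irreducible representation of o(4) we factorize the wave functions and prove that the joint spectrum is given by two determinants of a three-term Baxter operator. For a real non-zero field this spectrum is simple.

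\section*{Introduction}

The top discovered by Kowalevski in 1889 \cite{SK} (KT) is a standard test for the methods of integrable systems. Komarov \cite{K81} extended it from e(3) to o(4). Its separation equations were studied, and used for quasiclassical quantization, in \cite{KK87,KK90}. Kuznetsov \cite{Ku02} then found a $2\times2$ Lax matrix which is based on the classical reflection equation and produces Kowalevski's separation variables. The entries of this matrix have $J_2$ in their denominators and, as far as I know, they have never been quantized.

The other Lax matrices known to me have different limitations. The quantum $2\times2$ operator of \cite{KT89} requires the area integral $\ell$ to vanish, and so do the alternative separations of \cite{Ku02b,Ts10}. Tsiganov's classical and quantum matrices \cite{Ts96} allow any $\ell$, but they obey a dynamically deformed reflection equation and form a Lax triad rather than a pair. The matrices of \cite{RS,KT05} are larger and obey linear $r$-matrix algebras.

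Here the result of \cite{Ku02} is carried over to quantum mechanics by means of a different Lax matrix. We obtain:
\begin{itemize}
\item a quantum $2\times2$ Lax operator for the KT on o(4), e(3) and o(3,1), valid for all values of the Casimirs;
\item a quantum separation of variables, whose classical limit is a new separation on Kuznetsov's curve;
\item the joint spectrum and the factorized wave functions in all finite-dimensional irreducible representations of o(4).
\end{itemize}
Two restrictions should be stated at once. First, we quantize $J_1^2+J_2^2$ as $J_-J_+$. The resulting Hamiltonian is Hermitian and has the KT as its classical limit, but it differs from Laporte's symmetric ordering \cite{La} by the term $-\hbar J_3$, which is of the gyrostatic type \cite{K87}. The construction needs this term. Second, the spectral problem in infinite-dimensional representations is not solved here.

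The main new step is a change of variables that turns the KT into the two-particle Toda lattice of Inozemtsev \cite{In}. It is modelled on Sklyanin's treatment of the Gaudin magnet \cite{S89}. Lax operators for that lattice are known \cite{Ku90,KJC}, and its classical separation is due to Kuznetsov \cite{Ku97}, whose triangularization of a boundary matrix we use. The reflection algebra and the method of operator zeros are Sklyanin's \cite{S88,Skl}. Two-site open chains built on the original spins of o(4) were considered in \cite{GT}; our spins are different. Quantum separation for open chains with generic inhomogeneities can be found in \cite{FSW,KMN}. The chain of the KT is not generic, and it needs additional arguments.

Section 1 fixes the notation, and Section 2 introduces the Toda variables. In Section 3 we attach to them solutions of the reflection equation, from which the Lax operator is assembled in Section 4. Section 5 contains the separation of variables. Sections 6 and 7 deal with finite-dimensional representations. The results are labelled (A)--(F).

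\section{The quantum o(4) Kowalevski top}

In this Section we define the top and recall what is needed from \cite{Ku02}.

Let $\cal U$ be the algebra with generators $J_k,x_k$, $k=1,2,3$, and relations
\begin{equation}\label{alg}
[J_j,J_k]=i\hbar\varepsilon_{jkl}J_l,\quad
[J_j,x_k]=i\hbar\varepsilon_{jkl}x_l,\quad
[x_j,x_k]=-i\hbar\cP\varepsilon_{jkl}J_l .
\end{equation}
The values $\cP=-1,0,1$ give o(4), e(3) and o(3,1). The Poisson bracket is the limit of $[\,,]/(i\hbar)$. We write $J^2=\sum J_k^2$, $J_\pm=J_1\pm iJ_2$ and $x_\pm=x_1\pm ix_2$. The Casimirs are
\[
\ell=\sum x_kJ_k,\qquad a^2=\sum x_k^2-\cP J^2 .
\]
Fix $b\ne0$ and put $k_\pm=J_\pm^2+2bx_\pm-\cP b^2$. The integrals of the quantum top are
\begin{align}
H&=J_-J_++2J_3^2-2bx_1+\hbar^2/2,\label{H}\\
K&=k_+k_--2\hbar\,(J_+J_3J_-+bJ_+x_3+bx_3J_--\cP b^2J_3)+\hbar^2\cP b^2/2 .\label{K}
\end{align}
Both are Hermitian if the generators are Hermitian and $b$ is real. At $\hbar=0$ they become the integrals of the KT. We also use
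\[
I_1=H+\cP b^2/2,\qquad I_2=\tfrac14\left((H+\cP b^2)^2-K+2a^2b^2\right).
\]

The classical Lax matrix of \cite{Ku02} has the form $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)L(u)$, where
\begin{equation}\label{cre}
\{\overset1L(u),\overset2L(v)\}=[r(u-v),\overset1L(u)\overset2L(v)]
+\overset1L(u)r(u+v)\overset2L(v)-\overset2L(v)r(u+v)\overset1L(u).
\end{equation}
Here $r(u)=-2i\Pi/u$, and $\Pi$ is the permutation in $\C^2\otimes\C^2$. Its spectral curve is
\begin{gather}
\Gamma:\quad m^2-P_3(u^2)\,m+P_2(u^2)^2=0,\label{curve}\\
P_3(s)=s^3-I_1s^2+I_2s-\tfrac12b^2\ell^2,\qquad
P_2(s)=\tfrac14b^2(\cP s^2+a^2s-\ell^2).\nonumber
\end{gather}

\section{Toda variables for the top}

In this Section we split the top into two particles. Choose a number $c$ with $c^2=-\cP b^2/4$, and put
\[
\gamma=b\ell/2,\qquad \rho=b^2a^2/4,\qquad \xi_k=bx_k/2,\qquad f(z)=z^2-c^2 .
\]
The new variables are
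\begin{equation}\label{qph}
q_{1,2}=\tfrac12\bigl(J_+\pm\sqrt{k_+}\bigr),\quad
p_j=q_jJ_3+\xi_3,\quad
h_j=J^2+\tfrac{\hbar^2}4-q_jJ_--\xi_- ,
\end{equation}
and we abbreviate $f_j=f(q_j)$.

The square root has the following meaning. The ring $\widehat{\cal R}=\C[q_1,q_2,(q_1-q_2)^{-1}]$ is \'etale over ${\cal R}=\C[J_+,x_+]$. The commuting elements $J_+$ and $x_+$ act on $\cal U$ by locally nilpotent commutators. Hence $\widehat{\cal U}=\widehat{\cal R}\otimes_{\cal R}{\cal U}$ is an algebra, in which a generator is moved past a function of $q_1,q_2$ by a finite Taylor formula. By the Poincar\'e--Birkhoff--Witt theorem it is a free left $\widehat{\cal R}$-module. Therefore non-zero functions of $q_1,q_2$ can be cancelled on the left.

\medskip\noindent
{\bf (A)} {\it The triples $(q_1,p_1,h_1)$ and $(q_2,p_2,h_2)$ commute with each other, and}
\begin{gather}
[p_j,q_j]=\hbar f_j,\qquad
f_j\,(h_j-\hbar^2/4)=p_j^2-2\hbar q_jp_j-2\gamma q_j-\rho,\label{site}\\
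I_1=h_1+h_2+2q_1q_2,\label{I1}\\
I_2=h_1h_2+f_1f_2+2p_1p_2+\tfrac{\hbar^2}{2}q_1q_2-2\gamma(q_1+q_2).\label{I2}
\end{gather}

To prove this, introduce $G_k(z)=zJ_k+\xi_k$ and
\[
\Phi(z)=f(z)-G_+(z)=(z-q_1)(z-q_2).
\]
The relations (\ref{alg}) give
\begin{gather*}
[G_3(z),\Phi(z')]=\hbar\,\frac{f(z)\Phi(z')-f(z')\Phi(z)}{z-z'},\\
f(z)J^2+2\gamma z+\rho=G_+(z)G_-(z)+G_3(z)^2-\hbar\bigl(2zG_3(z)-f(z)J_3\bigr).
\end{gather*}
Substitute $z=q_j$, placing the powers of $q_j$ on the left. The first identity becomes $[p_j,\Phi(z')]=\hbar f_j\,\partial\Phi(z')/\partial q_j$, that is, $[p_j,q_k]=\hbar\delta_{jk}f_j$. It follows that
\begin{equation}\label{pp}
p_1p_2=q_1q_2J_3^2+J_+\xi_3J_3+\xi_3^2=p_2p_1 .
\end{equation}
In the second identity $G_+G_-$ becomes $f_j(q_jJ_-+\xi_-)$, and $G_3^2$ becomes $p_j^2-\hbar f_jJ_3$. This proves (\ref{site}). Taking commutators with (\ref{site}) and cancelling $f_j$, we find that $h_j$ commutes with the other triple and that $[h_j,q_j]=2\hbar p_j$.

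Next, $J^2=J_+J_-+J_3^2-\hbar J_3$ gives $h_1+h_2=H+bx_+$. Together with $4q_1q_2=\cP b^2-2bx_+$ this is (\ref{I1}).

For (\ref{I2}) we square $h_1-h_2=-(q_1-q_2)J_-$ and use $[h_1-h_2,q_1-q_2]=2\hbar(p_1+p_2)$. This yields
\[
4h_1h_2=(H+bx_+)^2-k_+J_-^2+2\hbar(J_+J_3+bx_3)J_- .
\]
We also have
\begin{gather*}
4f_1f_2=4\Phi(c)\Phi(-c)=b^2(x_+^2+\cP J_+^2),\\
(H+bx_+)^2=H^2+2bx_+H+b^2x_+^2+\hbar b\,(4x_+J_3-2J_+x_3-2\cP bJ_3),\\
\ell=x_3J_3+\tfrac12(x_+J_-+J_+x_-)-\hbar x_3 .
\end{gather*}
By these formulas and (\ref{pp}), four times the right-hand side of (\ref{I2}) equals
\begin{multline*}
H^2-k_+J_-^2-2bJ_+^2x_--2b^2x_+x_-+2b^2x_3^2\\
+\cP b^2(J_+^2+2J_3^2-2\hbar J_3+\hbar^2/2)+2\hbar(J_+J_3J_-+bJ_+x_3+bx_3J_-).
\end{multline*}
This is $4I_2$, because
\begin{gather*}
k_+k_-=k_+J_-^2+2bJ_+^2x_-+4b^2x_+x_--\cP b^2J_+^2-4\cP b^3x_1+\cP^2b^4,\\
x_+x_-+x_3^2=a^2+\cP(J^2-\hbar J_3).
\end{gather*}
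The proof of (A) is complete.

In the classical case with $\cP\neq0$, put $q_j=c\cos\varphi_j$ and let $\pi_j$ be the conjugate momenta. Then (\ref{I1}) reads
\[
I_1=\sum_{j=1}^2\left(\pi_j^2+\frac{\rho+2\gamma c\cos\varphi_j}{c^2\sin^2\varphi_j}\right)+2c^2\cos\varphi_1\cos\varphi_2 .
\]
This is a complex form of Inozemtsev's lattice \cite{In}. Notice that $J_3=(q_1-q_2)^{-1}(p_1-p_2)$. Adding a multiple of $J_3$ to $H$ would therefore couple the particles in another way, which explains the ordering in (\ref{H}).

\section{Reflection equation and its solutions}

In this Section we assign a $2\times2$ matrix to each particle.

Let $R(u)=u+\hbar\Pi$ and $u_\pm=u\pm\hbar/2$. For a $2\times2$ matrix put $M^\wedge=\left(\begin{smallmatrix}M_{22}&-M_{12}\\-M_{21}&M_{11}\end{smallmatrix}\right)$. Consider the relations
\begin{gather}
R(u-v)\overset1{\sf L}(u)\overset2{\sf L}(v)=\overset2{\sf L}(v)\overset1{\sf L}(u)R(u-v),\label{rll}\\
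R(u-v)\overset1U(u)R(u+v-\hbar)\overset2U(v)=\overset2U(v)R(u+v-\hbar)\overset1U(u)R(u-v),\label{re}
\end{gather}
and the constant matrices
\[
{\sf K}_-(u)=\begin{pmatrix}1&0\\-u_-&1\end{pmatrix},\qquad
{\sf K}_+(u)={\sf K}_-^t(-u)=\begin{pmatrix}1&u_+\\0&1\end{pmatrix}.
\]
We use three facts from \cite{S88}.
\begin{itemize}
\item The matrix ${\sf K}_-$ solves the reflection equation (\ref{re}).
\item If $U$ solves (\ref{re}), $\sf L$ solves (\ref{rll}), and their entries commute, then ${\sf L}(u)U(u){\sf L}^\wedge(-u)$ solves (\ref{re}).
\item If $U$ solves (\ref{re}), the operators $\tr{\sf K}_+(u)U(u)$ commute for different $u$.
\end{itemize}

Put $c_1=c$ and $c_2=-c$. Enlarge $\widehat{\cal U}$ by inverting $q_j+c_j$ and by adjoining central elements $g_j$ with $g_j^2=\rho-2\gamma c_j+\hbar^2c^2$. The algebra $\widehat{\cal U}$ embeds in the new algebra $\widehat{\cal U}'$. Define $N_j,X_j,Y_j\in\widehat{\cal U}'$ by
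\begin{equation}\label{NXY}
q_j=X_j+c_j,\quad p_j=(X_j+2c_j)N_j+\tfrac\hbar2X_j-g_j,\quad h_j=N_j^2+2Y_j .
\end{equation}
For the rest of this Section we drop the index $j$, also from $c_j$. With $d(z)=cz^2-gz-\gamma$ we have
\begin{equation}\label{spin}
[N,X]=\hbar X,\quad [N,Y]=-\hbar Y,\quad XY=d(N-\tfrac\hbar2),\quad YX=d(N+\tfrac\hbar2).
\end{equation}
Indeed, the first relation is $[p,q]=\hbar f$. Substitution of (\ref{NXY}) gives
\[
p^2-2\hbar qp-2\gamma q-\rho=(q+c)\left(X(N^2-\tfrac{\hbar^2}4)+2d(N-\tfrac\hbar2)\right),
\]
so (\ref{site}) implies the third relation. The other two follow from the first and the third after cancelling $X$.

In particular $[Y,X]=\hbar(2cN-g)$. These commutators say precisely that
\[
{\sf L}(u)=\begin{pmatrix}c(u-N)+g&-X\\Y&u+N\end{pmatrix}
\]
solves (\ref{rll}). The same is true of $\Lambda(u)={\sf L}^t(-u)$. For $c\ne0$ these are the $L$-operators of a spin. By (\ref{spin}),
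\begin{equation}\label{qdet}
{\sf L}(u){\sf L}^\wedge(u-\hbar)=d(-u_-),\qquad \Lambda(u)\Lambda^\wedge(u-\hbar)=d(u_-),
\end{equation}
and the same holds with the factors interchanged.

The entries of ${\sf L}(u){\sf K}_-(u){\sf L}^\wedge(-u)$ are
\begin{align*}
(11):&\quad (c(u-N)+g)(N-u)+XY+u_-X(N-u),\\
(12):&\quad (c(u-N)+g)X-X(g-c(u+N))+u_-X^2,\\
(21):&\quad Y(N-u)-(u+N)Y+u_-(u^2-N^2),\\
(22):&\quad YX+(u+N)(g-c(u+N))-u_-(u+N)X .
\end{align*}
Simplifying them with (\ref{spin}) and (\ref{NXY}), we obtain
\begin{equation}\label{U}
U(u):=-{\sf L}(u){\sf K}_-(u){\sf L}^\wedge(-u)=
\begin{pmatrix}u_+u_-q-u_-p+\gamma&-u_-f\\-u_-(u^2-h)&u_+u_-q+u_-p+\gamma\end{pmatrix}.
\end{equation}
Thus $U(u)$ solves (\ref{re}). Notice that $g$ and the denominators have disappeared from it.

\section{Lax operator for the o(4) Kowalevski top}

We can now put the two particles together. Let $U_j(u)$ be the matrix (\ref{U}) of the $j$-th particle, and define
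\begin{equation}\label{TL}
T(u)=-U_2^t(-u)\,U_1(u),\qquad
L(u)=\Lambda_2(u)U_1(u)\Lambda_2^\wedge(-u)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}.
\end{equation}
The entries of $T(u)$ are polynomials in $u$, $J_k$, $x_k$ and $\sqrt{k_+}$, given explicitly by (\ref{qph}) and (\ref{U}).

\medskip\noindent
{\bf (B)} {\it The matrices $U_1$, $U_2$ and $L$ satisfy the reflection equation (\ref{re}), and the entries of $U_1$ commute with those of $U_2$. Moreover,}
\begin{gather}
t(u):=\tr T(u)=\tr{\sf K}_+(u)L(u)=u_+u_-\,(u^4-I_1u^2+I_2)-\tfrac12b^2\ell^2,\label{t}\\
L(u)L(\hbar-u)=\hat P_2(u_-^2)^2,\label{det}
\end{gather}
{\it where $\hat P_2$ is $P_2$ with $a^2$ replaced by $a^2-\hbar^2\cP$. In particular, $[H,K]=0$.}

\medskip
The first sentence follows from (A) and Section 3. The two traces coincide because
\[
\tr{\sf K}_+(u)L(u)=\sum_{k,l}U_1(u)_{kl}\left({\sf L}_2(-u){\sf K}_-(-u){\sf L}_2^\wedge(u)\right)_{kl}
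=-\sum_{k,l}U_1(u)_{kl}\,U_2(-u)_{kl}.
\]
By (\ref{U}) the last sum is
\[
u_+u_-\left((u^2-h_1)(u^2-h_2)+f_1f_2+2p_1p_2\right)-2(u_+u_-q_1+\gamma)(u_+u_-q_2+\gamma).
\]
Now (\ref{I1}) and (\ref{I2}) give (\ref{t}). Finally, (\ref{det}) follows from (\ref{qdet}), from ${\sf K}_-(u){\sf K}_-(\hbar-u)=1$ and from $d_j(z)d_j(-z)=-\hat P_2(z^2)$.

At $\hbar=0$ the matrix ${\sf K}_+(u)L(u)$ has the same factorized form and the same spectral curve (\ref{curve}) as Kuznetsov's matrix. The factor $L(u)$ obeys (\ref{cre}), but with $r(u)=i\Pi/u$ instead of $-2i\Pi/u$.

\section{Separation of variables}

In this Section we show that the zeros of $C(u)$ separate the variables for every $\cP$.

Multiplying out (\ref{TL}) we find $C(u)=u_-\cC(u^2)$, where
\begin{equation}\label{C}
\cC(s)=(s-h_1)(s-N_2^2)-2X_2\left((s-\tfrac{\hbar^2}4)q_1+\gamma\right)+X_2(2N_2+\hbar)p_1+X_2^2f_1 .
\end{equation}
The reflection equation contains the relations $[C(u),C(v)]=0$ and
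\begin{align}
(u+v)[D(u),D(v)]&=\hbar\,(C(v)B(u)-C(u)B(v)),\label{DD}\\
(u^2-v^2)D(u)C(v)&=(u-v-\hbar)(u+v-\hbar)\,C(v)D(u)\nonumber\\
&\quad+\hbar(u+v-\hbar)\,C(u)D(v)-\hbar(u-v)\,C(u)A(v).\label{DC0}
\end{align}
Set $v=-u$ in (\ref{DC0}) and cancel the monic polynomial $\cC(u^2)$. This gives $2uA(u)=2u_-D(-u)+\hbar D(u)$. Eliminating $A$, we obtain
\begin{gather}
t(u)=u_+u_-\,\cC(u^2)+\frac{u_+D(u)+u_-D(-u)}{u},\label{tD}\\
D(u)\cC(v^2)=\frac{(u-\hbar)^2-v^2}{u^2-v^2}\,\cC(v^2)D(u)
+\frac{\hbar u_-}{v}\,\cC(u^2)\left(\frac{D(v)}{u-v}-\frac{D(-v)}{u+v}\right).\label{DC}
\end{gather}

\medskip\noindent
{\bf (C)} {\it In any $\widehat{\cal U}'$-module, let $\langle u_1,u_2|$ be an eigen-covector of $\cC(s)$ with eigenvalue $(s-u_1^2)(s-u_2^2)$. Then $\langle u_1,u_2|D(\pm u_j)$ is either zero or such a covector with $u_j$ replaced by $u_j\mp\hbar$. If $u_1^2\ne u_2^2$, the shifts of $u_1$ and $u_2$ commute. Acting on $\langle u_1,u_2|$ from the right, we have}
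\begin{gather*}
D(u_j)D(\hbar-u_j)=\hat P_2\bigl((u_j-\tfrac\hbar2)^2\bigr)^2,\\
u_j\,t(u_j)=(u_j+\tfrac\hbar2)D(u_j)+(u_j-\tfrac\hbar2)D(-u_j).
\end{gather*}

The four claims follow from (\ref{DC}), (\ref{DD}), the entry $(22)$ of (\ref{det}), and (\ref{tD}), respectively. In each case the terms beginning with $\cC(u_j^2)$ annihilate the covector. The last equation is the quantum separation equation.

Consider now the classical limit. Both non-leading coefficients of $\cC(s)$ are quadratic in $p_1$, so its roots $u_1^2,u_2^2$ are generically distinct and non-zero. Put $m_j^\pm=D(\mp u_j)$. The calculation in \cite[Section 5]{Ku02} uses only (\ref{cre}) and $L(-u)=L^\wedge(u)$. With our $r$-matrix it shows that variables with different $j$ commute, and that
\[
m_j^++m_j^-=P_3(u_j^2),\qquad m_j^+m_j^-=P_2(u_j^2)^2,\qquad \{m_j^\pm,u_j\}=\mp i\,m_j^\pm .
\]
Kowalevski's variables satisfy the same equations with $\mp2i$ in the bracket \cite{Ku02}. Hence our $u_j$ obey her equations of motion at half the speed. We thus have a separation on the same curve $\Gamma$ which differs from hers and holds for arbitrary $\ell$.

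\section{Separation representation for o(4)}

In this Section we construct the separating operator. From now on $\cP=-1$, $\hbar=1$ and $c=b/2$.

Write $J=S^{(1)}+S^{(2)}$ and $x=S^{(1)}-S^{(2)}$, and let $V$ be the irreducible module with spins $j_1,j_2$. The change $(x,b)\mapsto(-x,-b)$ allows us to assume $j_1\ge j_2$. Put
\[
\alpha=j_1+j_2+1,\qquad\beta=j_1-j_2,\qquad n_1=\alpha+\beta,\qquad n_2=\alpha-\beta .
\]
Then $\dim V=n_1n_2$, $\ell=\alpha\beta$ and $a^2+1=\alpha^2+\beta^2$.

The operators $J_+$ and $x_+$ are nilpotent on $V$. Hence $\sqrt{k_+}=b\,(1+(J_+^2+2bx_+)/b^2)^{1/2}$ is a finite binomial series, and $q_j-c_j$ is nilpotent. In other words, $V$ is unchanged by the extension of scalars from $\cal R$ to $\widehat{\cal R}[(q_1+c)^{-1},(q_2-c)^{-1}]$. It becomes a $\widehat{\cal U}'$-module when we take $g_1=cn_2$ and $g_2=-cn_1$. Then
\[
d_j(z)=c_j(z-\tau_j)(z-\sigma_j),\qquad \tau_1=\tau_2=\alpha,\quad\sigma_1=-\beta,\quad\sigma_2=\beta .
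\]

By (\ref{spin}), the elements $N_j-g_j/(2c_j)$, $X_j$, $-Y_j/c_j$ form two commuting sl(2) triples. On the highest vector of $V$ we have $X_1=X_2=0$, $p_1=2cj_1$ and $p_2=-2cj_2$. Therefore $N_1=N_2=\alpha-\frac12$ there, and the new spins are again $j_1,j_2$. By counting dimensions, $V$ is irreducible for the new triples. So {\it the top on $V$ is a two-site open spin chain}.

The operator $N_j$ has as eigenvalues the string
\[
{\cal S}_j=\{\sigma_j+\tfrac12,\ \sigma_j+\tfrac32,\ \dots,\ \tau_j-\tfrac12\}.
\]
The module $V$ has the basis $Y_1^kX_2^l\Omega$, with $k<n_1$ and $l<n_2$, where $X_1\Omega=Y_2\Omega=0$.

The two strings overlap, which is why the generic theory does not apply. We therefore embed the top in a family. Add a small number $\epsilon_j$ to each of $N_j,\tau_j,\sigma_j$, keep $X_j,Y_j$ fixed, and define $q_j,p_j,h_j$ by (\ref{NXY}) with
\[
g_j=c_j(\tau_j+\sigma_j),\qquad\gamma_j=-c_j\tau_j\sigma_j .
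\]
The relations (\ref{spin}) still hold. Hence so do the reflection equation and the formulas (\ref{C})--(\ref{DC}), with $\gamma_1$ in (\ref{C}). We define $I_1,I_2$ for the family by (\ref{t}), with the constant term $-2\gamma_1\gamma_2$. All these operators are polynomial in $c,\epsilon_1,\epsilon_2$.

From (\ref{TL}) and (\ref{U}) we get
\begin{align*}
D(u)\Omega&=(N_2-u)\bigl(g_2+c_2(u-N_2)\bigr)\,(u_+u_-q_1+u_-p_1+\gamma_1)\,\Omega=\phi(u)\Omega,\\
\phi(u)&=c^2\prod_{j=1}^2(u_-+\tau_j)(u_--\sigma_j).
\end{align*}
For the top itself, $\phi(u)=\frac{b^2}4(u_-+\alpha)^2(u_-^2-\beta^2)$.

Define an operator $W$ on polynomials in $s=u^2$ by
\[
(WQ)(u^2)=\frac{\phi(u)}{u\,u_-}\,Q\bigl((u-1)^2\bigr)+\frac{\phi(-u)}{u\,u_+}\,Q\bigl((u+1)^2\bigr)-\frac{2\phi(\frac12)}{u_+u_-}\,Q(u^2).
\]
The poles at $u=0,\pm\frac12$ cancel, and $W$ raises the degree by at most one. The three-term {\it Baxter operator} is
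\begin{equation}\label{bax}
{\cal B}=s^2-E_1s+E_2-W .
\end{equation}

Let $\rm Sym$ be the space of symmetric polynomials in $s_1=u_1^2$ and $s_2=u_2^2$. Write $\cC(s)=s^2-e_1s+e_2$. Define $\Sigma:{\rm Sym}\to V$ by substituting the commuting operators $e_1,e_2$ for $s_1+s_2$ and $s_1s_2$, and applying the result to $\Omega$. A subscript on $W$ or $\cal B$ indicates the variable on which it acts.

\medskip\noindent
{\bf (D)} {\it The map $\Sigma$ is onto, and $I_k\Sigma=\Sigma\,{\bf I}_k$, where}
\begin{equation}\label{stack}
{\bf I}_1=s_1+s_2-\frac{W_1-W_2}{s_1-s_2},\qquad
{\bf I}_2=s_1s_2-\frac{s_2W_1-s_1W_2}{s_1-s_2}.
\end{equation}

We first prove the intertwining relation. The space $\rm Sym$ is spanned by the products $F=\prod_k(v_k^2-s_1)(v_k^2-s_2)$ with $v_k\ne0$. We claim that for each of them there is $F_D(u)\in{\rm Sym}[u]$, of degree at most $4$ in $u$, such that
\[
D(u)\Sigma F=\Sigma F_D(u),\qquad F_D(\tfrac12)=\phi(\tfrac12)F,\qquad
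F_D(\pm u_j)=\phi(\pm u_j)\,F\big|_{u_j\to u_j\mp1}.
\]
For $F=1$ take $F_D=\phi$. To add a factor to $F$, use the right-hand side of (\ref{DC}), with $D$ replaced by $F_D$ and $\cC(s)$ by $(s-s_1)(s-s_2)$. The residues at $u=\pm v$ cancel, and the degree stays at most $4$. At $u=\frac12$ and $u=\pm u_j$ the second term vanishes, while the first has the required value. The claim follows by induction.

Insert this into (\ref{tD}), subtract $2\phi(\frac12)=-2\gamma_1\gamma_2$, and divide by $u_+u_-$. We obtain
\[
(s^2-I_1s+I_2)\,\Sigma F=\Sigma\bigl((s-s_1)(s-s_2)F+F^*(s)\bigr),
\]
where $F^*$ has degree at most one in $s$ and $F^*(s_j)=W_jF$. Linear interpolation gives (\ref{stack}).

To prove that $\Sigma$ is onto, give $Y_1^kX_2^l\Omega$ the degree $k+l$. By (\ref{C}), $\cC(s)$ raises the degree by at most one. Its part of degree one is $-2sZ_1+Z_2$, where
\begin{align*}
Z_1&=Y_1+cX_2,\\
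Z_2&=2Y_1N_2^2+X_2\bigl(\tfrac c2-2\gamma_1+(2N_2+1)(2cN_1-g_1)\bigr)+2cX_2^2X_1 .
\end{align*}
These operators commute, being the leading parts of commuting operators. The space $V/Z_1V$ is spanned by the vectors $X_2^l\Omega$. Modulo $Z_1V$,
\[
Z_2X_2^l\Omega\equiv-2c\,(\mu-\tau_1)(\mu+\sigma_1)\,X_2^{l+1}\Omega,\qquad \mu=\sigma_2+l+1 .
\]
For $\epsilon_j=0$ and $0\le l\le n_2-2$ we have $\beta<\mu<\alpha$, so the coefficient $-2c(\mu-\alpha)(\mu-\beta)$ is non-zero. It stays non-zero for small $\epsilon_j$. Hence $V=\C[Z_2]\Omega+Z_1V$. Since $Z_1$ is nilpotent, $V=\C[Z_1,Z_2]\Omega$. Induction on the degree gives $V=\C[e_1,e_2]\Omega$, and (D) is proved.

Filter $\rm Sym$ by the degree in $s_1$. Up to operators that do not raise this degree, ${\bf I}_1$ and ${\bf I}_2$ are the multiplications by $s_1+s_2$ and $s_1s_2$. So they generate $\rm Sym$ from $1$, and
\begin{equation}\label{cyc}
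V=\C[I_1,I_2]\,\Omega .
\end{equation}
We also record that (\ref{stack}) is equivalent to the separated equations
\begin{equation}\label{sep}
{\cal B}_jF=s_j({\bf I}_1-E_1)F-({\bf I}_2-E_2)F,\qquad j=1,2 .
\end{equation}

\section{Spectrum of the o(4) Kowalevski top}

In this Section we solve the spectral problem on $V$ in terms of the Baxter operator (\ref{bax}).

Put
\[
F_{n,\theta}(s)=\prod_{k=1}^n\left(s-(\alpha+\theta-k+\tfrac12)^2\right).
\]
Let $\Delta_n(\theta)$ be the determinant of the map $Q\mapsto{\cal B}Q\bmod F_{n,\theta}$ on polynomials of degree less than $n$. It is a polynomial in $\theta,E_1,E_2$. A prime denotes $\partial/\partial\theta$.

\medskip\noindent
{\bf (E)} {\it For the top with any complex $b\ne0$, the map $p(E_1,E_2)\mapsto p(I_1,I_2)\Omega$ induces an isomorphism}
\[
\C[E_1,E_2]\big/\bigl(\Delta_{n_2}(0),\,\Delta'_{n_1}(0)\bigr)\;\simeq\;V .
\]
{\it Thus the joint eigenvalues of $I_1,I_2$, with their multiplicities, are exactly the solutions of}
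\begin{equation}\label{spec}
\Delta_{2j_2+1}(0)=0,\qquad\Delta'_{2j_1+1}(0)=0 .
\end{equation}
{\it For real $b\ne0$ these $(2j_1+1)(2j_2+1)$ solutions are real and distinct, so the joint spectrum of $H$ and $K$ is simple.}

\medskip
We start the proof with small generic $\epsilon_1,\epsilon_2$. Then the points of ${\cal S}_1$ and ${\cal S}_2$ avoid $0,\pm\frac12$ and have pairwise distinct squares. By (\ref{C}), $\cC(s)$ is triangular in a suitably ordered basis $Y_1^kX_2^l\Omega$, with the distinct eigenvalues $(s-\lambda_1^2)(s-\lambda_2^2)$, $\lambda_j\in{\cal S}_j$. By (D), $\Sigma$ therefore identifies $V$ with the space of functions on ${\cal S}_1\times{\cal S}_2$.

Since $\phi(\sigma_j+\frac12)=\phi(\frac12-\tau_j)=0$, the operator $W$ acts on functions on ${\cal S}_j$. Equivalently, it preserves the ideal $(F_{n_j,\epsilon_j})$; by continuity this holds for all $\epsilon_1,\epsilon_2$. The determinant of $\cal B$ on this space of functions is $\Delta_{n_j}(\epsilon_j)$. By (\ref{sep}), a joint eigenvector is annihilated by ${\cal B}_1$ and ${\cal B}_2$. So both determinants vanish at every joint eigenvalue.

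As $W=O(c^2)$, for small $c\ne0$ the joint eigenvalues are close to the distinct points $(\lambda_1^2+\lambda_2^2,\lambda_1^2\lambda_2^2)$. The operators $I_1,I_2$ are then diagonalizable, and
\begin{equation}\label{ann}
\Delta_{n_j}(\epsilon_j)\big|_{E_1=I_1,\,E_2=I_2}=0\quad\mbox{on }V,\qquad j=1,2 .
\end{equation}
This identity is polynomial in $c,\epsilon_1,\epsilon_2$, so it holds for all their values.

Now take $\epsilon_1=0$ and $\epsilon_2=\epsilon$. The polynomial $F_{n_2,\epsilon}$ divides $F_{n_1,\epsilon}$ and generates a $\cal B$-invariant ideal. Hence the matrix defining $\Delta_{n_1}(\epsilon)$ is block triangular, and $\Delta_{n_2}(\epsilon)$ divides $\Delta_{n_1}(\epsilon)$. By (\ref{ann}), $V$ is annihilated by
\[
\Delta_{n_2}(\epsilon)\qquad\mbox{and}\qquad\bigl(\Delta_{n_1}(\epsilon)-\Delta_{n_1}(0)\bigr)/\epsilon .
\]
Letting $\epsilon\to0$, we see that both polynomials in (\ref{spec}) annihilate $V$ for the top. By (\ref{cyc}), the map in (E) is well defined and onto.

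It remains to compare dimensions. The leading form of $\Delta_n(\theta)$ in $E_1,E_2$ is
\[
\prod_{k=1}^n\left(E_2-(\alpha+\theta-k+\tfrac12)^2E_1\right).
\]
So the points at infinity of the curve $\Delta_{n_2}(0)=0$ are $(E_1:E_2)=(1:\lambda^2)$, $\lambda\in{\cal S}_2$. At such a point the form of degree $n_1$ in $\Delta_{n_1}'(0)$ equals
\[
-2\lambda\prod_{\lambda'\in{\cal S}_1\setminus\{\lambda\}}(\lambda^2-\lambda'^2).
\]
This is non-zero, because $\lambda>\beta\ge0$ and so $-\lambda\notin{\cal S}_1$. The two curves therefore do not meet at infinity. By B\'ezout's theorem the quotient ring has dimension $n_1n_2=\dim V$, and the map is an isomorphism.

For real $b$ the operators $I_1,I_2$ are Hermitian. They have a cyclic vector by (\ref{cyc}), so their joint spectrum is real and simple. This proves (E).

\medskip
We turn to the wave functions. Since ${\cal B}s^k=s^{k+2}+\dots$, the transposed Baxter equation $\chi\circ{\cal B}=0$ for a linear functional $\chi$ on $\C[s]$ has a two-dimensional space of solutions. Fix the solutions $\chi_1,\chi_2$ by
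\[
\chi_1(s)=\chi_2(1)=1,\qquad\chi_1(1)=\chi_2(s)=0 .
\]

\noindent
{\bf (F)} {\it Let $\langle\Psi|$ be a joint eigen-covector of $I_1,I_2$ with eigenvalues $E_1,E_2$. Then, for every $F\in{\rm Sym}$,}
\begin{equation}\label{wave}
\langle\Psi|\Sigma F\rangle=\langle\Psi|\Omega\rangle\;(\chi_1\otimes\chi_2)\bigl((s_1-s_2)F\bigr).
\end{equation}
{\it As $\Sigma$ is onto, this factorized formula determines $\langle\Psi|$ up to normalization.}

\medskip
Indeed, (\ref{sep}) gives
\begin{align*}
(s_1-s_2)({\bf I}_1-E_1)F&={\cal B}_1F-{\cal B}_2F,\\
(s_1-s_2)({\bf I}_2-E_2)F&={\cal B}_1(s_2F)-{\cal B}_2(s_1F).
\end{align*}
Hence the right-hand side of (\ref{wave}) is a joint eigenfunctional of ${\bf I}_1,{\bf I}_2$. By (D), so is the left-hand side, with the same eigenvalues. The two agree at $F=1$, and $1$ generates $\rm Sym$, so they agree everywhere.

\medskip
As an illustration, take $j_1=\frac12$ and $j_2=0$. Then
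\[
W1=2c^2(s-\tfrac14),\qquad Ws=c^2(2s^2-\tfrac92s+4).
\]
The first equation in (\ref{spec}) is $E_2=E_1-1+\frac32c^2$. In terms of the eigenvalue $E=E_1+b^2/2$ of $H$, we then have
\[
{\cal B}1=(s-1)(s-E+1),\qquad{\cal B}s=(s-1)\bigl(s(s-E+1)+b^2\bigr).
\]
The second equation in (\ref{spec}) becomes $(E-1)(E-2)=b^2$. This is the characteristic equation of the Hamiltonian (\ref{H}), whose matrix in this module is $\left(\begin{smallmatrix}1&-b\\-b&2\end{smallmatrix}\right)$.

\begin{thebibliography}{99}
\bibitem{FSW} H. Frahm, A. Seel and T. Wirth, Separation of variables in the open XXX chain, arXiv:0803.1776.
\bibitem{GT} O. V. Goremykin and A. V. Tsiganov, Integrable systems on so(4) related with XXX spin chains with boundaries, arXiv:nlin/0310049.
\bibitem{In} V. I. Inozemtsev, The finite Toda lattices, Commun. Math. Phys. {\bf 121} (1989), 629--638.
\bibitem{KMN} N. Kitanine, J.-M. Maillet and G. Niccoli, Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from SOV, arXiv:1401.4901.
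\bibitem{K81} I. V. Komarov, Kowalewski basis for the hydrogen atom, Theor. Math. Phys. {\bf 47} (1981), 320--324.
\bibitem{K87} I. V. Komarov, A generalization of the Kovalevskaya top, Phys. Lett. A {\bf 123} (1987), 14--15.
\bibitem{KK87} I. V. Komarov and V. B. Kuznetsov, Semiclassical quantization of Kowalewski top, Theor. Math. Phys. {\bf 73} (1987), 1255--1263.
\bibitem{KK90} I. V. Komarov and V. B. Kuznetsov, Kowalewski's top on the Lie algebras o(4), e(3) and o(3,1), J. Phys. A {\bf 23} (1990), 841--846.
\bibitem{KT05} I. V. Komarov and A. V. Tsiganov, On classical $r$-matrix for the Kowalevski gyrostat on so(4), arXiv:nlin/0512054.
\bibitem{SK} S. Kowalevski, Sur le probl\`eme de la rotation d'un corps solide autour d'un point fixe, Acta Math. {\bf 12} (1889), 177--232.
\bibitem{Ku90} V. B. Kuznetsov, Generalized polyspheroidal periodic functions and the quantum inverse scattering method, J. Math. Phys. {\bf 31} (1990), 1167--1174.
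\bibitem{Ku97} V. B. Kuznetsov, Separation of variables for the ${\cal D}_n$ type periodic Toda lattice, arXiv:solv-int/9701009.
\bibitem{Ku02} V. B. Kuznetsov, Kowalevski top revisited, in: The Kowalevski property, CRM Proc. Lecture Notes {\bf 32}, AMS, 2002; arXiv:nlin/0110012.
\bibitem{Ku02b} V. B. Kuznetsov, Simultaneous separation for the Kowalevski and Goryachev--Chaplygin gyrostats, arXiv:nlin/0201004.
\bibitem{KJC} V. B. Kuznetsov, M. F. J{\o}rgensen and P. L. Christiansen, New boundary conditions for integrable lattices, J. Phys. A {\bf 28} (1995), 4639--4654.
\bibitem{KT89} V. B. Kuznetsov and A. V. Tsiganov, A special case of Neumann's system and the Kowalewski--Chaplygin--Goryachev top, J. Phys. A {\bf 22} (1989), L73--L79.
\bibitem{La} O. Laporte, Note on Kowalewski's top in quantum mechanics, Phys. Rev. {\bf 43} (1933), 548--551.
\bibitem{RS} A. G. Reyman and M. A. Semenov-Tian-Shansky, Lax representation with a spectral parameter for the Kowalewski top and its generalizations, Lett. Math. Phys. {\bf 14} (1987), 55--61.
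\bibitem{S88} E. K. Sklyanin, Boundary conditions for integrable quantum systems, J. Phys. A {\bf 21} (1988), 2375--2389.
\bibitem{S89} E. K. Sklyanin, Separation of variables in the Gaudin model, J. Sov. Math. {\bf 47} (1989), 2473--2488.
\bibitem{Skl} E. K. Sklyanin, Separation of variables. New trends, Progr. Theor. Phys. Suppl. {\bf 118} (1995), 35--60.
\bibitem{Ts96} A. V. Tsiganov, The Kowalewski top: a new Lax representation, arXiv:solv-int/9609007.
\bibitem{Ts10} A. V. Tsiganov, New variables of separation for particular case of the Kowalevski top, Regul. Chaotic Dyn. {\bf 15} (2010), 659--669.
\end{thebibliography}

\end{document}
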